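\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\MAL}{\textsc{MAL}}
\newcommand{\MSL}{\textsc{MSL}}
\newcommand{\MASL}{\textsc{MASL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{Short proofs for the hardness of optimum labelings\\ for temporal connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Min.~Aged Labeling} (\MAL) asks how few time-labels make an undirected graph temporally connected by a given deadline. Klobas, Mertzios, Molter and Spirakis proved that \MAL\ is NP-complete even when the deadline equals the diameter. We prove this theorem in half a page, with a graph that consists of two cliques and a set of twins. We also give short proofs of their two hardness results for the variants in which only a set $R$ of terminals has to be connected. With a deadline, the problem is W[1]-hard with respect to $|R|$, already for deadline~3. Without a deadline, we show that the optimum is $2\tau-2$ or $2\tau-1$, where $\tau$ is the number of edges of a minimum Steiner tree, and NP-hardness follows at once. Finally, a graph on 12 vertices shows that the fixed-parameter algorithm proposed for the latter problem can choose wrongly between these two values.
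\end{abstract}

\section{Introduction}

In many networks a link can be used only at certain moments, and every activation of a link has a price. The standard model for such networks goes back to Kempe et al.~\cite{KKK}.

\begin{definition}[temporal graph]
Let $G=(V,E)$ be an undirected graph. A \emph{labeling} $\lambda$ gives every edge a finite, possibly empty, set of positive integers, its \emph{labels}. The pair $(G,\lambda)$ is a \emph{temporal graph}. Its \emph{age} is the largest label, and its \emph{cost} is $|\lambda|=\sum_{e\in E}|\lambda(e)|$.
\end{definition}

\begin{definition}[temporal path]
A path of $G$ is \emph{temporal} if one can pick a label on each of its edges so that the picked labels strictly increase along the path.
\end{definition}

The design problem is to find a cheapest labeling in which all vertices reach each other by temporal paths. Without a bound on the age this is the gossip problem, where $n\geq4$ vertices need $2n-4$ labels if the graph contains a $C_4$, and $2n-3$ otherwise~\cite{BS,HMS,Bumby}. With a bound on the age, Mertzios et al.~\cite{MMS} proved hardness for directed graphs. The undirected case, \MAL, was settled by Klobas et al.~\cite{KMMS}, whose main theorem states that \MAL\ is NP-complete even when the age bound is the diameter. Their reduction starts from \textsc{Max XOR SAT}, uses 38 vertices per variable gadget, and needs a long case analysis to normalize an optimum labeling.

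The simplest proof we know of is due to Carnevale, D'Angelo and Olsen~\cite{CDO}, who aim at the stronger conclusion of inapproximability (see also~\cite{Hovav}). They take the incidence graph of a \textsc{Set Cover} instance and add many twins, each of which has to pay for a cover. Three auxiliary vertices serve the remaining pairs, and connectivity is checked for five kinds of vertices. Their estimates determine the size of a minimum cover up to an additive constant, and they conclude with the inapproximability theorem of Dinur and Steurer~\cite{DS}. Ages above 2 are handled by a further reduction, through a static spanning-subgraph problem.

\medskip\noindent\textbf{Our contribution and road-map.}
Section~\ref{sec:mal} proves the main theorem of~\cite{KMMS}. The choice of \textsc{Set Cover}, the twins, and the observation that each twin pays for two covers are taken from~\cite{CDO}. Replication of this kind also appears in hardness proofs for spanners~\cite{Kortsarz}. Our simplification is to make the elements a clique and the sets a clique, and to use more twins than there are edges elsewhere. The auxiliary vertices and the case analysis then disappear. The reduction also becomes exact, so it needs only the NP-hardness of \textsc{Set Cover}. The same argument works for every fixed diameter $d\geq2$.

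Section~\ref{sec:steiner} treats the two Steiner variants of~\cite{KMMS}, \MSL\ (no age bound) and \MASL\ (with an age bound). We show by double counting that the optimum of \MSL\ is determined up to one label by the size of a minimum Steiner tree. Hence \MSL\ is NP-hard by a reduction that leaves the graph unchanged. For \MASL\ we obtain W[1]-hardness by adding one vertex per color to an instance of \textsc{Multicolored Clique}.

There is one further main claim in~\cite{KMMS}, namely that \MSL\ is in FPT with respect to the number of terminals. We do \emph{not} prove it in full. Section~\ref{sec:fpt} gives a counterexample to the lemma and to the algorithm on which the claim rests, and proves the claim for all budgets except one. Numbered references to~\cite{KMMS} are to the arXiv version of February 2022.

\section{Preliminaries and notation}

For $R\subseteq V$, a labeling is \emph{$R$-connecting} if there is a temporal path from $u$ to $v$ for all distinct $u,v\in R$. We consider three decision problems.

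\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Min.~Aged Labeling} (\MAL). Given $G=(V,E)$ and $a,k\in\mathbb N$, is there a $V$-connecting labeling of age at most $a$ and cost at most $k$?

\smallskip
\textsc{Min.~Steiner Labeling} (\MSL). Given $G$, a set $R\subseteq V$ of \emph{terminals} and $k\in\mathbb N$, is there an $R$-connecting labeling of cost at most $k$?

\smallskip
\textsc{Min.~Aged Steiner Labeling} (\MASL). Given $G$, $R\subseteq V$ and $a,k\in\mathbb N$, is there an $R$-connecting labeling of age at most $a$ and cost at most $k$?
\end{minipage}}
\end{center}

We write $\kappa(G,a)$ for the least cost of a $V$-connecting labeling of age at most $a$.

\begin{observation}\label{obs:np}
All three problems are in NP.
\end{observation}

\begin{proof}
In a solution, keep only the labels of one temporal path per ordered pair, and replace these labels by their ranks. The result is a solution of polynomial size. Reachability can be checked by scanning the labels in increasing order.
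\end{proof}

\section{\MAL\ is NP-complete}\label{sec:mal}

Let $U$ be a nonempty finite set and let $\C$ be a family of subsets of $U$ with union $U$. A \emph{cover} is a subfamily with union $U$. Let $c$ be the size of a smallest cover. \textsc{Set Cover}, the problem of deciding whether $c\leq q$ for a given $q$, is NP-hard~\cite{Karp}.

\paragraph{Construction of $G$.}
Take a clique on $U$ and a clique on $\C$, and join $u\in U$ to $C\in\C$ whenever $u\in C$. Let $m$ be the number of edges so far. Add a set $W$ of $m+1$ new vertices, each with neighborhood exactly $\C$.

For a cover $\D$, let $G_\D$ be obtained from $G$ by deleting the edges between $W$ and $\C\setminus\D$.

\begin{lemma}\label{lem:diam}
For every cover $\D$, the graph $G_\D$ has diameter $2$. In particular, so has $G=G_\C$.
\end{lemma}

\begin{proof}
In $G_\D$, every vertex is equal or adjacent to \emph{some} member of $\D$, and every vertex of $W\cup\C$ is equal or adjacent to \emph{all} members of $\D$. So every vertex of $W\cup\C$ is within distance 2 of every vertex. The remaining pairs lie in the clique $U$. As there is no edge between $W$ and $U$, the diameter is exactly 2.
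\end{proof}

\begin{lemma}\label{lem:cost}
$2|W|\,c\;\leq\;\kappa(G,2)\;<\;2|W|\,(c+1)$.
\end{lemma}

\begin{proof}
For the upper bound, take a cover $\D$ of size $c$ and put both labels 1 and 2 on every edge of $G_\D$. This labeling connects all vertices by Lemma~\ref{lem:diam}, and it costs $2(m+|W|c)<2|W|(c+1)$.

For the lower bound, let $\lambda$ connect all vertices with age at most 2, and let $w\in W$ and $u\in U$. A temporal path from $w$ to $u$ must have the form $w,C,u$ with $u\in C$ and $1\in\lambda(wC)$. So the sets $C$ with $1\in\lambda(wC)$ form a cover. By the paths from $U$ to $w$, so do the sets $C$ with $2\in\lambda(wC)$. Thus the edges at $w$ carry at least $2c$ labels, and no edge has two ends in $W$.
\end{proof}

\begin{theorem}\label{thm:mal}
\MAL\ is NP-complete on undirected graphs, even if the age bound equals the diameter of the input graph.
\end{theorem}

\begin{proof}
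The graph $G$ is built in polynomial time and has diameter 2. By Lemma~\ref{lem:cost}, we have $c\leq q$ if and only if $\kappa(G,2)\leq 2|W|(q+1)-1$. Membership in NP is Observation~\ref{obs:np}.
\end{proof}

This completes the proof of~\cite[Theorem~6]{KMMS}. The instances of~\cite{KMMS} have diameter 10, and \cite{CDO} covers every fixed diameter. To obtain this as well, it suffices to stretch the clique $U$.

\begin{corollary}
For every fixed $d\geq2$, \MAL\ is NP-complete on graphs of diameter $d$ with age bound~$d$.
\end{corollary}

\begin{proof}
Replace $U$ by cliques $U_1=U,U_2,\dots,U_{d-1}$, each a copy of $U$, and join the copies of the same element in consecutive cliques. Let $m$ again count the edges not incident with $W$, and take $|W|=dm$.

In $G_\D$ every vertex is now within distance $d-1$ of $\D$, and any two copies of elements are within distance $d-1$ of each other. As in Lemma~\ref{lem:diam}, any two vertices are therefore joined by a path of length at most $d$ with no inner vertex in $W$. Put the labels $1$ and $d$ on the edges of $G_\D$ at $W$, and all of $1,\dots,d$ on its other edges. These paths become temporal, so $\kappa(G,d)\leq dm+2|W|c<2|W|(c+1)$.

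Conversely, a path of length at most $d$ from $w\in W$ to the copy of $u$ in $U_{d-1}$ has length exactly $d$, and it begins with an edge $wC$ such that $u\in C$. So $G$ has diameter $d$, and each of the labels $1$ and $d$ marks a cover at $w$. Hence $\kappa(G,d)\geq2|W|c$, and we conclude as before.
\end{proof}

\section{The Steiner-Tree variations of the problem}\label{sec:steiner}

In the next two subsections $G$ is connected and $|R|\geq2$. Let $\tau$ be the least number of edges of a tree in $G$ that contains $R$, and let $\mu$ be the least cost of an $R$-connecting labeling.

\subsection{\MSL\ is NP-complete}

Klobas et al.\ compare a tree directed towards one terminal with a tree directed away from it. We use the same two kinds of objects, but average over several terminals, which are chosen by the following lemma. A partition into two parts \emph{splits} a set if the set meets both parts.

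\begin{lemma}\label{lem:split}
For every $r\in R$, let $P_r$ and $Q_r$ be partitions of $R$ into two nonempty parts. Then there are $S,T\subseteq R$ with $|S|=|T|=p\geq2$ and the following property. If $A\subseteq S$ and $B\subseteq T$ are such that no $P_t$ with $t\in B$ splits $A$, and no $Q_s$ with $s\in A$ splits $B$, then $|A|+|B|\leq p$.
\end{lemma}

\begin{proof}
Choose nonempty $S,T\subseteq R$, with $|S|+|T|$ minimum, such that $P_t$ splits $S$ for all $t\in T$ and $Q_s$ splits $T$ for all $s\in S$. The pair $(R,R)$ shows that a choice exists. Clearly $|S|,|T|\geq2$.

Let $s\in S$. By minimality there is $\varphi(s)\in T$ such that $P_{\varphi(s)}$ does not split $S\setminus\{s\}$. Since it splits $S$, it separates $s$ from all other members of $S$. So $\varphi$ is injective if $|S|\geq3$, and $|S|\leq|T|$ holds in any case. By symmetry $|S|=|T|=:p$.

Now let $A,B$ be as in the statement. We may assume that both are nonempty, which forces $A\neq S$ and $B\neq T$. If $|A|=1$ we are done. Otherwise $p\geq3$, and $P_{\varphi(s)}$ splits $A$ for every $s\in A$. So the $|A|$ distinct elements $\varphi(s)$, $s\in A$, lie in $T\setminus B$.
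\end{proof}

\begin{theorem}\label{thm:steiner}
$2\tau-2\leq\mu\leq2\tau-1$.
\end{theorem}

\begin{proof}
The upper bound is the usual labeling of a tree~\cite{AGMS}. In a minimum Steiner tree, give one edge $uv$ the label $\tau$. Give every other edge the labels $\tau-i$ and $\tau+i$, where $i$ is the distance in the tree from $\{u,v\}$ to the farther end of the edge. Every path of the tree is then temporal.

For the lower bound, take an $R$-connecting labeling of cost $\mu$. A \emph{call} is an edge together with one of its labels. Order the $\mu$ calls by label, breaking ties arbitrarily. Write $f\preceq g$ if there is an increasing sequence of calls from $f$ to $g$ in which consecutive calls share a vertex; $f=g$ is allowed. For terminals $s$ and $t$, write $s\preceq f$ if $g\preceq f$ for some call $g$ at $s$, and $f\preceq t$ if $f\preceq g$ for some call $g$ at $t$.

Fix $t\in R$. The calls $f\preceq t$ include the temporal paths from the other terminals to $t$, so their edges put $R$ into one connected component. List these calls in increasing order, and let $I_t$ be the longest initial segment whose edges do \emph{not} put $R$ into one component. One more call connects $R$, so $|I_t|\geq\tau-1$. Let $P_t$ be a partition of $R$ into two nonempty parts that keeps together the terminals of each component of the graph $(V,I_t)$. If $g\preceq f$ and $f\in I_t$, then $g\in I_t$. Hence, for $f\in I_t$, every terminal $s\preceq f$ lies in the component of $(V,I_t)$ that contains $f$. That is,
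\begin{equation}\label{eq:in}
f\in I_t\quad\Longrightarrow\quad f\preceq t\ \text{ and }\ P_t\text{ does not split }\{s\in R: s\preceq f\}.
\end{equation}
Reversing time, we obtain for every $s\in R$ a set $O_s$ of at least $\tau-1$ calls and a partition $Q_s$ of $R$ into two nonempty parts with
\begin{equation}\label{eq:out}
f\in O_s\quad\Longrightarrow\quad s\preceq f\ \text{ and }\ Q_s\text{ does not split }\{t\in R: f\preceq t\}.
\end{equation}

Take $S,T,p$ from Lemma~\ref{lem:split}. For a call $f$, let $A_f=\{s\in S:f\in O_s\}$ and $B_f=\{t\in T:f\in I_t\}$. By \eqref{eq:in} and \eqref{eq:out}, the lemma applies to $A_f$ and $B_f$. Therefore
\[
2p(\tau-1)\;\leq\;\sum_{s\in S}|O_s|+\sum_{t\in T}|I_t|\;=\;\sum_f\bigl(|A_f|+|B_f|\bigr)\;\leq\;p\mu.\qedhere
\]
\end{proof}

For $R=V$ the lower bound is the classical gossip bound $2|V|-4$ of~\cite{BS,HMS}, which the proof does not use.

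\begin{theorem}
\MSL\ is NP-complete.
\end{theorem}

\begin{proof}
Deciding whether $\tau\leq q$ is the NP-hard \textsc{Steiner Tree} problem with unit weights~\cite[ND12]{GJ}. By Theorem~\ref{thm:steiner}, we have $\tau\leq q$ if and only if $\mu\leq2q-1$. Membership in NP is Observation~\ref{obs:np}.
\end{proof}

\subsection{\MSL\ with respect to the number of terminals}\label{sec:fpt}

The algorithm of Dreyfus and Wagner~\cite{DW} computes a minimum Steiner tree in time $3^{|R|}|V|^{O(1)}$. Together with Theorem~\ref{thm:steiner} this gives the following.

\begin{corollary}\label{cor:fpt}
In time $3^{|R|}|V|^{O(1)}$ one can compute an $R$-connecting labeling of cost at most $\mu+1$, and decide \MSL\ for every budget $k\neq2\tau-2$.
\end{corollary}

For the remaining budget, \cite[Lemma~6]{KMMS} asserts that an even optimum is always attained on a tree with one extra edge that closes a $C_4$. Accordingly, the algorithm of~\cite[Theorem~8]{KMMS} rejects $k=2\tau-2$ whenever $G$ has no $C_4$. Both the lemma and the algorithm fail on the following instance. Its labeling follows the known pattern of gathering, mixing along a cycle, and broadcasting (see~\cite{KMMMS}).

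\begin{proposition}
There is a graph with 12 vertices, 4 terminals and no $C_4$ for which $\tau=9$ and $\mu=16$.
\end{proposition}

\begin{proof}
Take four disjoint triangles $r_ix_iy_i$ and four \emph{links} $y_ix_{i+1}$, with indices modulo 4. Let $R=\{r_1,\dots,r_4\}$. Any two links form an edge cut that separates two terminals. So every cycle is one of the triangles or uses all four links, and there is no $C_4$. Also, every tree containing $R$ uses at least three links, and so has at least $4+6$ vertices. The path $r_1y_1x_2r_2y_2x_3r_3y_3x_4r_4$ shows that $\tau=9$.

Give each of the 16 edges one label:
\[
\begin{array}{c|l}
1& r_1y_1,\ r_2x_2,\ r_3y_3,\ r_4x_4\\
2& y_1x_2,\ y_3x_4\\
3& x_1y_1,\ x_2y_2,\ x_3y_3,\ x_4y_4\\
4& y_2x_3,\ y_4x_1\\
5& r_1x_1,\ r_2y_2,\ r_3x_3,\ r_4y_4
\end{array}
\]
By time 3, both $r_1$ and $r_2$ have reached $x_1$ and $y_2$, and both $r_3$ and $r_4$ have reached $x_3$ and $y_4$. By time 4, all terminals have reached all four of these vertices. By time 5, they have reached each other. So $\mu\leq16$, and Theorem~\ref{thm:steiner} gives equality.
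\end{proof}

\subsection{Parameterized hardness of \MASL}

In \textsc{Multicolored Clique} we are given a graph $H$ whose vertices are partitioned into classes $V_1,\dots,V_q$, where $q\geq2$, and we ask for a clique with one vertex in each class. This problem is W[1]-hard with respect to $q$~\cite{FHRV}. Like~\cite{KMMS}, we reduce from it with a budget that leaves no spare label. Here no gadgets are needed, and the age drops from 12 to 3.

\begin{theorem}
\MASL\ is W[1]-hard with respect to $|R|+k$, even for age bound $3$.
\end{theorem}

\begin{proof}
Obtain $G$ from $H$ by adding, for each $i$, a terminal $r_i$ with neighborhood $V_i$. Let $k=2q+\binom q2$. Both $|R|$ and $k$ depend only on $q$.

($\Rightarrow$): Given a clique $v_1,\dots,v_q$ with $v_i\in V_i$, put the labels 1 and 3 on each edge $r_iv_i$, and the label 2 on each edge $v_iv_j$. This costs $k$, and every path $r_i,v_i,v_j,r_j$ is temporal.

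($\Leftarrow$): Consider a solution. For $i\neq j$, a temporal path from $r_i$ to $r_j$ must have the form $r_i,u,v,r_j$ with $u\in V_i$, $v\in V_j$ and labels $1,2,3$. So there is a label 1 and a label 3 at each terminal, and a label 2 between each two classes. These labels exhaust the budget, so each of them is unique. Let $r_iu_i$ carry the label 1 and let $r_iv_i$ carry the label 3. The edge with label 2 between $V_i$ and $V_j$ is $u_iv_j$, by the path from $r_i$ to $r_j$. It is also $v_iu_j$, by the path from $r_j$ to $r_i$. Hence $u_i=v_i$ for all $i$, and $v_1,\dots,v_q$ is a clique.
\end{proof}

The age bound can be made equal to the diameter here too. We may assume that every two classes are joined by an edge. A further vertex adjacent to all of $V(H)$ then makes the diameter 3, and it lies on no path of length at most 3 between terminals.

\section{Concluding remarks}

We have reproved all three hardness theorems of~\cite{KMMS}, using only the hardness of \textsc{Set Cover}, \textsc{Steiner Tree} and \textsc{Multicolored Clique}. One question that had been considered settled remains. By Corollary~\ref{cor:fpt}, \MSL\ is in FPT with respect to $|R|$ if and only if the equality $\mu=2\tau-2$ can be tested in FPT time. For $R=V$ this equality holds exactly when $G$ contains a $C_4$~\cite{Bumby}. Which structure replaces the $C_4$ for general $R$, and can it be found in FPT time?

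\end{document}
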